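\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathcal P}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Integral Linearity of Tubular Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20E26, 20E06, 20H20, 20F10}
\keywords{Tubular Groups, Residually Finite, Linear Groups}

\begin{abstract}
We show that a tubular group is residually finite if and only if it embeds in $\SL_n(\Z)$ for some $n$, and that this can be decided in polynomial time. We also prove the conjecture of Hoda, Wise and Woodhouse on recurrent expansion sequences. More generally, we determine which finite graphs of finitely generated free abelian groups are residually finite, which are linear, and which are linear over $\Z$. All three properties are decidable, and no two of them are equivalent.
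\end{abstract}

\maketitle

\section{Introduction}

A \emph{tubular group} is the fundamental group of a finite graph of groups whose vertex groups are $\Z^2$ and whose edge groups are $\Z$. It is \emph{primitive} if every edge group is a direct summand of its vertex groups. A group is \emph{linear} if it embeds in $\GL_n(\F)$ for some field $\F$. It is \emph{$\Z$-linear} if it embeds in some $\GL_n(\Z)$, or equivalently in some $\SL_n(\Z)$. Mal'cev showed that f.g.\ linear groups are residually finite \cite{Malcev}. This paper determines how these properties are related for tubular groups, and for graphs of free abelian groups of any rank.

Hoda, Wise and Woodhouse proved that a tubular group is residually finite exactly when it is virtually primitive \cite{HWW}. They decided residual finiteness when there is one vertex, and left the general decision problem open. Wise recently proved that residually finite tubular groups embed in $\SL_n(\Z[u])$, where $u$ is an indeterminate \cite{Wise}. His proof of faithfulness uses the degree in $u$, so it does not give an embedding in $\SL_n(\Z)$.

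\subsection{Quick Survey of Related Results}
Andreadakis, Raptis and Varsos characterized the residually finite HNN extensions of f.g.\ abelian groups \cite{ARV}. Metaftsis, Raptis and Varsos treated $\Z$-linearity of these extensions \cite{MRV}. Tsipa repaired a step in their argument and proved $\Z$-linearity for certain stars and roses of groups \cite{Tsipa}. Raptis, Talelli and Varsos gave a residual finiteness criterion for graphs of torsion-free nilpotent groups in terms of Mal'cev completions \cite{RTV}. Lopez de Gamiz Zearra and Shepherd studied the case where all vertex and edge groups are $\Z^n$ \cite{LS}. Woodhouse classified the virtually special tubular groups \cite{Woodhouse}, and these are $\Z$-linear. Gersten's tubular group \cite{Gersten} is not among them, and Button showed that it is not linear in positive characteristic \cite{Button}. Danciger, Gu\'eritaud and Kassel proved that free products of $\Z$-linear groups are $\Z$-linear \cite{DGK}. Douba and Tsouvalas gave criteria for amalgams to be linear over polynomial rings \cite{DT}. Residually finite amalgams that are not linear appear there and in work of Wehrfritz \cite{Wehrfritz}.

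\subsection{Statement of Main Results}
Our first result strengthens the main theorems of \cite{HWW} and \cite{Wise}.

\begin{thm}\label{thm:Zlinear}
A tubular group is residually finite if and only if it embeds in $\SL_n(\Z)$ for some $n$.
\end{thm}

The next two results settle the decision problem and the conjecture posed in \cite{HWW}. Expansion sequences are recalled in Section~\ref{sec:expansion}.

\begin{thm}\label{thm:poly}
There is a polynomial time algorithm which decides whether a tubular group is residually finite, given its underlying graph and its attaching vectors in binary.
\end{thm}

\begin{thm}\label{thm:recurrent}
A tubular group that is not residually finite has a subtubular group whose expansion sequence is recurrent.
\end{thm}

Theorem~\ref{thm:Zlinear} fails in higher rank, and we determine exactly when. The terms below are defined in Section~\ref{sec:systems}. Briefly, a \emph{regulating system} generalizes the primitive targets of \cite{HWW}, and the \emph{slopes} are the rational subspaces obtained by transporting and intersecting edge groups. Any splitting can be made \emph{reduced} by collapsing edges, so that hypothesis loses no generality.

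\begin{thm}\label{thm:main}
Let $G$ split as a reduced finite graph of f.g.\ free abelian groups.
\begin{enumerate}
\item\label{m1} $G$ is residually finite if and only if it has a regulating system.
\item\label{m2} $G$ is linear if and only if it is residually finite and has finitely many slopes.
\item\label{m3} $G$ is $\Z$-linear if and only if it is linear and has no ascending loop.
\item\label{m4} Each of these three properties is decidable from the splitting.
\end{enumerate}
\end{thm}

Statement~\eqref{m1} is in the spirit of \cite{HWW,RTV}, and we prove it in the form that the other statements require. The dimensions of our representations are much larger than those in \cite{Wise}, and we do not try to optimize them. We claim polynomial running time only for tubular groups.

\subsection{Two Illustrative Examples}

\begin{exmp}
Gersten's group is
\[\langle\, \Z^2,s,t \mid s(1,0)s^{-1}=(1,1),\ t(1,0)t^{-1}=(1,-1)\,\rangle .\]
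Our method needs an integral representation whose kernel meets the vertex group in exactly $\langle(1,0)\rangle$. None exists, since killing $(1,0)$ kills $\Z^2$. However, consider the four endomorphisms of $\Z^2$ sending $(x,y)$ to
\[(y,0),\qquad (x-y,0),\qquad (x+y,0),\qquad (2x,y).\]
For each one, record the gcd of the coordinates of the images of $(1,0)$, $(1,1)$ and $(1,-1)$. This gives the triples $(0,1,1)$, $(1,0,2)$, $(1,2,0)$, $(2,1,1)$. Each of the three positions carries the same multiset $\{0,1,1,2\}$, and vectors with equal gcd lie in one $\GL_2(\Z)$-orbit. So the four maps can be placed at the vertices of a $4$-sheeted cover of the underlying graph, where they assemble into a homomorphism from an index $4$ subgroup to $\Z^2\rtimes\GL_2(\Z)$. At the first vertex the kernel is $\langle(1,0)\rangle$. Section~\ref{sec:reps} combines such homomorphisms with reflections to obtain a faithful representation.
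\end{exmp}

\begin{exmp}
Let
\[G=\langle\, \Z^2,s,t \mid s(x,y)s^{-1}=(x,x+y),\ t(1,0)t^{-1}=(1,0)\,\rangle .\]
The vertex group is itself a regulating system, so $G$ is residually finite. The line through $(1,j)$ is a slope for every $j\in\Z$, so $G$ is not linear. In the other direction, $\langle a,t\mid tat^{-1}=a^2\rangle$ is linear and has an ascending loop, so it is not $\Z$-linear.
\end{exmp}

\subsection{Structure of this paper}
Section~\ref{sec:systems} introduces regulating systems and slopes, and Section~\ref{sec:RF} characterizes residual finiteness. Section~\ref{sec:reps} builds the representations. Section~\ref{sec:linearity} gives the obstruction to linearity and proves Theorem~\ref{thm:Zlinear} and Theorem~\ref{thm:main}.\eqref{m1}--\eqref{m3}. Section~\ref{sec:expansion} proves Theorems~\ref{thm:poly} and~\ref{thm:recurrent}, and Section~\ref{sec:decide} proves Theorem~\ref{thm:main}.\eqref{m4}.

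\section{Compatible Systems and Slopes}\label{sec:systems}

Let $G$ split over a finite connected graph $\Gamma$ with f.g.\ free abelian vertex groups $G_v$, written additively when convenient. Each edge has two orientations $e,\bar e$, and $e$ runs from $-e$ to $+e$. We regard its edge group as a subgroup $G_e\leqslant G_{-e}$, with an isomorphism $\theta_e:G_e\to G_{\bar e}$ whose inverse is $\theta_{\bar e}$. The stable letters satisfy $t_{\bar e}=t_e^{-1}$ and $t_egt_e^{-1}=\theta_e(g)$ for $g\in G_e$. Let $V_v=G_v\otimes\Q$ and $V_e=G_e\otimes\Q\leqslant V_{-e}$, and extend $\theta_e$ linearly to $V_e$.

The splitting is \emph{reduced} if $G_e=G_{-e}$ only when $e$ is a loop. We assume this throughout. A loop $e$ at $v$ is \emph{ascending} if $G_e=G_v\neq G_{\bar e}$. A tubular splitting is reduced and has no ascending loop.

At each vertex that has ascending loops, choose one, and call it and its reverse \emph{exceptional}. The other edges are \emph{ordinary}, and they form a connected spanning subgraph $\Gamma_0$. If $e$ is the chosen ascending loop at $v$, let
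\[B_v=\bigcup_{k\geq0}\theta_e^{-k}G_v,\qquad H_v=\langle G_v,t_e\rangle=B_v\rtimes\langle t_e\rangle,\qquad d_v=[G_v:G_{\bar e}].\]
Here $B_v$ is a subgroup of both $V_v$ and $G$, and it is not finitely generated. At the remaining vertices let $B_v=H_v=G_v$ and $d_v=1$. In both cases $B_v\leqslant\Z[1/d_v]G_v$.

The group $G$ splits over $\Gamma_0$ with vertex groups $H_v$ and edge groups $G_e$. A \emph{path word} is a product $h_kt_{e_k}\cdots h_1t_{e_1}h_0$, where $e_1\cdots e_k$ is a closed path in $\Gamma_0$ and each $h_i$ lies in the group $H_v$ at the corresponding vertex. A \emph{pinch} is an index $0<i<k$ with $e_{i+1}=\bar e_i$ and $h_i\in G_{e_{i+1}}$. Every element is represented by a path word without pinches, and such a word is nontrivial when $k>0$ \cite{Serre}.

\subsection{Regulating Systems}
A family of subgroups $K_v\leqslant V_v$ is \emph{compatible} if
\[\theta_e(K_{-e}\cap V_e)=K_{+e}\cap V_{\bar e}\]
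for every edge $e$. It is a \emph{regulating system} if in addition $G_v\leqslant K_v$ for every $v$, and $K_{-e}\cap V_e$ is f.g.\ for every ordinary edge $e$.

\begin{lem}\label{lem:normalize}
If $G$ has a regulating system, then it has one for which some integer $c\geq1$ satisfies $cK_v\leqslant B_v\leqslant K_v$ for all $v$, and $c(K_{-e}\cap V_e)\leqslant G_e$ for all ordinary $e$.
\end{lem}
\begin{proof}
Choose $c$ satisfying the last condition. Compatibility along an exceptional loop $f$ at $v$ says that $\theta_fK_v=K_v$. Replace $K_v$ by its subgroup generated by $G_v$, the groups $K_v\cap V_e$ for ordinary $e$ starting at $v$, and, if $f$ exists, their images under all integer powers of $\theta_f$. The intersections with ordinary edge spaces are unchanged, and the new system has the stated properties.
\end{proof}

\subsection{Slopes}
Let $q=e_1\cdots e_k$ be a path in $\Gamma$ starting at $v$, where backtracking and $k=0$ are allowed. Let $V_q\leqslant V_v$ be the largest subspace on which $\theta_q=\theta_{e_k}\circ\cdots\circ\theta_{e_1}$ is defined. The image of $\theta_q$ is $V_{\bar q}$. The subspaces $V_q$ are the \emph{slopes at $v$}.

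If $S=V_q$ is a slope at $-e$, then $\theta_e(S\cap V_e)=V_{\bar eq}$ and $S\cap V_e=V_{e\bar eq}$ are slopes. When the edge groups are cyclic, every slope is $0$, some $V_e$, or some $V_v$. In particular, a tubular group has finitely many slopes.

A \emph{drift} consists of a slope $D$ at a vertex $v$, an edge $e$ starting at $v$, and a closed path $q$ at $v$ such that:
\begin{enumerate}
\item $D\leqslant V_q$, and $\theta_q$ restricts to an automorphism $A$ of $D$;
\item for some odd prime $p$ and some basis of $D$, the matrix of $A-I$ has entries in $p\Z_{(p)}$;
\item $A$ does not preserve $D\cap V_e$.
\end{enumerate}

\begin{lem}\label{lem:drift}
There are infinitely many slopes if and only if there is a drift. For a drift, no positive power of $A$ preserves $D\cap V_e$.
\end{lem}
\begin{proof}
For a drift, $A=\exp(\frac1j\log A^j)$ as $p$-adic matrices. So any subspace preserved by $A^j$ is preserved by $A$. Hence the slopes $A^j(D\cap V_e)$ are distinct.

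Conversely, suppose there are infinitely many slopes, and let $d$ be the largest dimension in which there are infinitely many. Let $S$ be a slope of dimension $d$ that is not a vertex space. Write $S$ as the image of $\theta_r$ with $r$ as short as possible, and write $r=\bar eq$. Then $S=\theta_q(V_q\cap V_e)$, and minimality gives $S\neq\theta_q(V_q)$. So the slopes $D=V_q$ and $D'=\theta_q(D)$ have dimension greater than $d$.

There are finitely many such triples $(D,D',e)$. One of them therefore arises from paths $q_1,q_2,\dots$ for which the spaces $\theta_{q_i}(D\cap V_e)$ are distinct. Let $\Omega\leqslant\GL(D)$ consist of the automorphisms of $D$ that are restrictions of maps $\theta_q$ with $q$ closed. It contains each $\theta_{q_1}^{-1}\theta_{q_i}$, so the $\Omega$-orbit of $D\cap V_e$ is infinite.

Consider the finite graph whose vertices are the slopes of dimension $\dim D$, with an edge from $E$ to $\theta_fE$ whenever $E\leqslant V_f$. Its fundamental group at $D$ maps onto $\Omega$, so $\Omega$ is finitely generated. After fixing a basis of $D$, the matrices in $\Omega$ thus have entries in $\Z_{(p)}$ for some odd prime $p$. Those congruent to $I$ modulo $p$ form a finite index subgroup, so one of them moves $D\cap V_e$.
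\end{proof}

\section{Regulating Systems and Residual Finiteness}\label{sec:RF}

\begin{lem}\label{lem:N}
If $G$ is residually finite, then it has a finite index normal subgroup $N$ such that $N\cap B_{-e}\cap V_e\leqslant G_e$ for every ordinary edge $e$.
\end{lem}
\begin{proof}
It suffices to treat one ordinary edge $e$, say from $v$ to $w$. Suppose first that $G_{\bar e}=B_w$. Then $G_{\bar e}=G_w=B_w$, so $e$ is a loop and $v=w$ has no ascending loop. Hence $G_e=G_v=B_v$ and there is nothing to prove.

Otherwise choose $b'\in B_w- G_{\bar e}$ and let $r=t_e^{-1}b't_e$. Then $r$ centralizes $G_e$. For $b\in B_v- G_e$, the path word $brb^{-1}r^{-1}$ has no pinch, so it survives in some finite quotient $G/N$, and then $b\notin NG_e$. Thus, as $N$ varies, the subgroups $(NG_e\cap B_v\cap V_e)/G_e$ form a downward directed family with trivial intersection. They all lie in $(B_v\cap V_e)/G_e$, which embeds in $(\Z[1/j]/\Z)^{\dim V_e}$ for $j=d_v[G_v\cap V_e:G_e]$. That group satisfies the descending chain condition, so some member of the family is trivial.
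\end{proof}

\begin{prop}\label{prop:RF}
$G$ is residually finite if and only if it has a regulating system.
\end{prop}
\begin{proof}
Suppose $G$ is residually finite. Take $N$ from Lemma~\ref{lem:N} and let $N_v=N\cap B_v$. For an ordinary edge $e$ we have $N_{-e}\cap V_e=N\cap G_e$, which is finitely generated. Normality of $N$ shows that $(N_v)$ is compatible along ordinary and exceptional edges. So $K_v=\frac1{[G:N]}N_v$ is a regulating system.

Conversely, take $(K_v)$ and $c$ from Lemma~\ref{lem:normalize}. For a prime $p$ let $N_v=cpK_v$. This is a compatible family with $cpB_v\leqslant N_v\leqslant pB_v$, and $N_{-e}\cap V_e\leqslant G_e$ for ordinary $e$. Each $N_v$ has finite index in $B_v$ and is normal in $H_v$. As in the local quotients of \cite{HWW}, $G$ maps onto a group $G(p)$ that splits over $\Gamma_0$ with vertex groups $H_v/N_v$ and edge groups $G_e/(N_{-e}\cap V_e)$. Each $H_v/N_v$ is finite or finite-by-$\Z$. So $G(p)$ is a finite graph of finite groups, and hence is virtually free \cite{KPS} and residually finite.

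Let $e$ be an ordinary edge starting at $v$, and let $h\in H_v- G_e$. We claim that $h\notin G_eN_v$ for all large $p$. This is clear if $h\notin B_v$. If $h\in B_v\cap V_e$, it follows from $N_v\cap V_e\leqslant G_e$. Otherwise choose a linear form $\ell$ that is integral on $G_v$, vanishes on $V_e$, and has $\ell(h)\neq0$. Then $\ell(G_e+N_v)\leqslant p\Z[1/d_v]$, which does not contain $\ell(h)$ for large $p$. In the same way, a nontrivial element of $H_v$ lies outside $N_v$ for large $p$.

So a path word without pinches still has none in $G(p)$ for large $p$, and every nontrivial element of $G$ survives in some $G(p)$.
\end{proof}

\section{Affine Representations and Reflections}\label{sec:reps}

Throughout this section $R$ is $\Z$ or $\Q$, and all representations have finite dimension.

\subsection{Virtual Affine Representations}\label{subsec:affine}
In this subsection we assume that $G$ has finitely many slopes, and that $(L_v)$ is a compatible family of f.g.\ $R$-submodules with $G_v\leqslant L_v\leqslant V_v$. Let $L_e=L_{-e}\cap V_e$, which we identify with $L_{\bar e}$ by $\theta_e$. Let $L_v^*=\Hom_R(L_v,R)$, and let $U^\perp\leqslant L_v^*$ be the annihilator of a subspace $U\leqslant V_v$. As $L_e$ is a direct summand of $L_{-e}$, restriction identifies $L_{-e}^*/V_e^\perp$ with $L_e^*$. Let $\mathcal S_v$ consist of $0$ and the slopes at $v$, and let $n=\max_v\dim V_v$.

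The next lemma uses a counting device familiar from the extension of partial automorphisms of finite structures \cite{HL}.

\begin{lem}\label{lem:cover}
Let $S\in\mathcal S_v$. There is a finite connected cover $\widehat\Gamma\to\Gamma$, and a submodule $P_y\leqslant L_w^*$ for each vertex $y$ over each $w$, such that:
\begin{enumerate}
\item if an edge over $e$ joins $y$ to $z$, then $P_y$ and $P_z$ have the same restriction to $L_e$;
\item $P_x=S^\perp$ for some vertex $x$ over $v$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $c\geq1$ with $c(U\cap V_e)^\perp\leqslant U^\perp+V_e^\perp$ for all edges $e$ and all $U\in\mathcal S_{-e}$. Let $\PP_w$ be the finite set of $R$-submodules $P$ satisfying
\[c^{\,n-\dim U}\,U^\perp\leqslant P\leqslant U^\perp\]
for some $U\in\mathcal S_w$. Note that $U$ is the common kernel of the elements of $P$. The \emph{type} of $P$ is the pair $(\dim U,[U^\perp:P])$.

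For an edge $e$ starting at $w$, let $\PP_e=\{P\in\PP_w: V_e^\perp\leqslant P\}$. We claim that $P+V_e^\perp\in\PP_e$ for every $P\in\PP_w$. This is clear if $U\leqslant V_e$. Otherwise $U\cap V_e\in\mathcal S_w$ has smaller dimension than $U$, and the claim follows from
\[c^{\,n-\dim U+1}(U\cap V_e)^\perp\leqslant P+V_e^\perp\leqslant(U\cap V_e)^\perp .\]

Restriction to $L_e$ identifies $\PP_e$ with the set of submodules of $L_e^*$ that satisfy the defining inequalities for some $U\in\mathcal S_w$ with $U\leqslant V_e$, annihilators now being taken in $L_e^*$. The map $\theta_e$ matches these subspaces $U$ with the corresponding ones for $\bar e$. We obtain a bijection $\PP_e\to\PP_{\bar e}$ that preserves inclusion, type, and restriction to $L_e$.

Order lexicographically all the types that occur at all vertices, and let $h(P)$ be the number of types larger than the type of $P$. Then $P'\lneq P$ implies $h(P')<h(P)$. Choose an integer $M\geq\max_w|\PP_w|$, and define integers $\mu(P)$ recursively by
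\[\sum_{P'\in\PP_w,\ P'\leqslant P}\mu(P')=M^{h(P)}\qquad(P\in\PP_w).\]
Induction gives $0<\mu(P)\leq M^{h(P)}$, since the sum has fewer than $M$ other terms, each positive and at most $M^{h(P)-1}$.

For $P\in\PP_e$, let $\nu_e(P)$ be the sum of $\mu(P')$ over all $P'\in\PP_w$ with $P'+V_e^\perp=P$. For such $P$, we have $P'\leqslant P$ exactly when $P'+V_e^\perp\leqslant P$. Therefore
\[\sum_{P''\in\PP_e,\ P''\leqslant P}\nu_e(P'')=M^{h(P)}\qquad(P\in\PP_e).\]
These equations determine $\nu_e$, so our bijection carries $\nu_e$ to $\nu_{\bar e}$.

Over each vertex $w$ place $\mu(P)$ vertices labeled $P$, for each $P\in\PP_w$. Since $\nu_e$ and $\nu_{\bar e}$ agree, the vertices over $-e$ can be matched bijectively with those over $+e$ so that matched labels have the same restriction to $L_e$. One such matching for each pair $\{e,\bar e\}$ defines a finite cover of $\Gamma$. Take a component containing a vertex over $v$ labeled $S^\perp$.
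\end{proof}

\begin{prop}\label{prop:affine}
Let $S\in\mathcal S_v$. There is a finite index subgroup $G'\leqslant G$ containing $B_v$, and a representation $\rho$ of $G'$ over $R$, with $\ker\rho\cap H_v=B_v\cap S$.
\end{prop}
\begin{proof}
Take $\widehat\Gamma$ and $x$ from Lemma~\ref{lem:cover}. Let $G'$ be the preimage of $\pi_1(\widehat\Gamma,x)$ under $G\to\pi_1(\Gamma,v)$. It contains $B_v$, and it splits over $\widehat\Gamma$ with the vertex and edge groups lifted from $\Gamma$.

For each vertex $y$ over $w$, choose a generating $n$-tuple of $P_y$ and regard it as a map $\ell_y:L_w\to R^n$. Let $\hat e$ be an edge over $e$ from $y$ to $z$. The coordinates of $\ell_y|_{L_e}$ and of $\ell_z\circ\theta_e|_{L_e}$ are two generating $n$-tuples of the same free $R$-module. Two surjections from $R^n$ to a free module differ by an automorphism of $R^n$, as both split and their kernels are free of equal rank. So $\ell_z\circ\theta_e=A_{\hat e}\circ\ell_y$ on $L_e$ for some $A_{\hat e}\in\GL_n(R)$. Assign $A_{\hat e}^{-1}$ to the reverse edge.

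Send an element $g$ of the vertex group at $y$ to the translation by $\ell_y(g)$, and send $t_{\hat e}$ to $A_{\hat e}$. The edge relations hold, so multiplying along closed paths at $x$ defines
\[\rho_1:G'\to R^n\rtimes\GL_n(R)\leqslant\GL_{n+1}(R).\]
Since $P_x=S^\perp$, we have $\ker\rho_1\cap G_v=G_v\cap S$. Some positive power of an exceptional stable letter at $v$ lies in $G'$, so each $b\in B_v$ is conjugate in $G'$ to an element of $G_v$. Hence $\rho_1(b)$ is a translation, and it is trivial exactly when some positive power of it is. Thus $\ker\rho_1\cap B_v=B_v\cap S$.

Finally, let $\rho_2$ be the composition of $G\to\pi_1\Gamma$ with an embedding of this free group in $\GL_2(\Z)$. Then $\ker\rho_2\cap H_v=B_v$, and $\rho=\rho_1\oplus\rho_2$ is the desired representation.
\end{proof}

\subsection{Reflections}
The following combination theorem applies to arbitrary groups. It uses the reflection representations of Tits and Vinberg \cite{Vinberg}, for an infinite Cartan matrix of finite rank. Compare \cite{DGK}, and the matrix entry criteria in \cite{DT}.

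\begin{prop}\label{prop:reflection}
Let a group $J$ act without inversions on a tree $T$, with finitely many orbits of edges, and let $o$ be a vertex. Suppose that for each edge $\epsilon$ and each endpoint $x$ of $\epsilon$, there is a representation $\rho$ of $J$ over $R$ with $\ker\rho\cap\Stab(x)=\Stab(\epsilon)$. Then $J$ has a representation $\pi$ with $\ker\pi\leqslant\Stab(o)$, which is over $\Z$ if $R=\Z$ and over $\Q[u]$ if $R=\Q$.
\end{prop}
\begin{proof}
Subdivide each edge of $T$ at its midpoint. Let $\epsilon_1,\dots,\epsilon_k$ represent the orbits of the resulting half-edges, and let $x_i$ be the original vertex on $\epsilon_i$. Choose $\rho_i$ whose kernel $N_i$ satisfies $N_i\cap\Stab(x_i)=\Stab(\epsilon_i)$. Let $X=\bigsqcup_iJ/N_i$, and give $g\epsilon_i$ the \emph{color} $gN_i\in X$. This coloring is well defined and equivariant.

Distinct half-edges that meet have distinct colors. Indeed, suppose $g\in N_i$ and $g\epsilon_i$ meets $\epsilon_i$. Since $g$ takes midpoints to midpoints, it fixes $x_i$ or the midpoint on $\epsilon_i$. In either case it fixes $\epsilon_i$.

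Let $\|\cdot\|^2$ denote the sum of the squares of the entries of a matrix, and define
\[Q(gN_i,hN_j)=\begin{cases}\|\rho_i(g^{-1}h)-I\|^2& i=j,\\ 1& i\neq j.\end{cases}\]
Then $Q:X\times X\to R$ is $J$-invariant, vanishes on the diagonal, and is positive elsewhere.

Let $F$ consist of the functions $f:X\to R$ such that, for each $i$, the value $f(hN_i)$ is given by a polynomial over $R$ of degree at most $2$ in the entries of $\rho_i(h)$. This $R$-module is f.g.\ and torsion-free, hence free. It contains the constant function $\mathbf 1$ and every $Q(s,\cdot)$. The group $J$ acts on $F$ by $(\lambda(g)f)(s)=f(g^{-1}s)$.

If $R=\Z$, let $u=1$. If $R=\Q$, let $u$ be an indeterminate and extend scalars to $\Q[u]$. For $s\in X$ define
\[\sigma_sf=f+2f(s)\bigl(2uQ(s,\cdot)-\mathbf 1\bigr).\]
Then $(\sigma_sf)(s)=-f(s)$, so $\sigma_s^2=I$. Moreover $\lambda(g)\sigma_s\lambda(g)^{-1}=\sigma_{gs}$.

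For vertices $x,y$, let $\sigma(x,y)=\sigma_{s_1}\cdots\sigma_{s_m}$, where $s_1,\dots,s_m$ are the colors along the geodesic from $x$ to $y$. Since each $\sigma_s$ is an involution, $\sigma(x,y)\sigma(y,z)=\sigma(x,z)$. Hence
\[\pi(g)=\sigma(o,go)\,\lambda(g)\]
defines a homomorphism.

Suppose $go\neq o$. Then $\pi(g)\mathbf 1=\sigma_{s_1}\cdots\sigma_{s_m}\mathbf 1$, where $m>0$ and consecutive colors differ. Let $Y=\{s_1,\dots,s_m\}$. We may assume that $uQ(s,t)\geq1$ for distinct $s,t\in Y$. This is automatic if $R=\Z$, and if $R=\Q$ we specialize $u$ to a large rational number.

Call $f$ \emph{admissible} if $f(s)+f(t)>0$ for all distinct $s,t\in Y$. Let $f$ be admissible with $f(t)>0$, and let $f'=\sigma_tf$. Then $f'(t)=-f(t)<0$, and for $s\in Y-\{t\}$ we have
\[f'(s)+f'(t)\geq f(s)+2f(t)-f(t)>0.\]
So $f'$ is admissible, negative at $t$, and positive on $Y-\{t\}$. Starting from $\mathbf 1$, apply this to $t=s_m,\dots,s_1$ in turn. We find that $\pi(g)\mathbf 1$ is negative at $s_1$, so $\pi(g)\neq I$.
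\end{proof}

\section{Characterizing Linearity}\label{sec:linearity}

We use standard facts about algebraic groups, for which we refer to \cite{Borel}. The trace computation below is the one behind Jacobson's lemma on commutators.

\begin{prop}\label{prop:nonlinear}
If $G$ has infinitely many slopes, then $G$ is not linear.
\end{prop}
\begin{proof}
Suppose $G\leqslant\GL_n(\F)$ with $\F$ algebraically closed. By Lemma~\ref{lem:drift} there is a drift $(D,e,q)$ at a vertex $v$. Let $A=\theta_q|_D$ and $S=D\cap V_e$. The product of the stable letters along $q$ is an element $\gamma\in G$ with $\gamma g\gamma^{-1}=Ag$ for all $g$ in a finite index subgroup of $G_v\cap D$.

Let $Z$ be the identity component of the Zariski closure of $G_v\cap D$. It is unchanged on passing to finite index subgroups, so $\gamma$ normalizes $Z$. As $Z$ is connected and commutative, it is the product of a torus $Z_s$ and a unipotent group $Z_u$. The element $\gamma$ permutes the weight spaces of $Z_s$. After replacing $\gamma$ and $A$ by a positive power, we may thus assume that $\gamma$ centralizes $Z_s$. It remains true that no positive power of $A$ preserves $S$.

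Choose a finite index subgroup $\Lambda\leqslant G_v\cap D\cap Z$ on which $\gamma g\gamma^{-1}=Ag$. For $g\in\Lambda$ we have $(A-I)g=\gamma g\gamma^{-1}g^{-1}\in Z_u$. Since $A\neq I$, some unipotent element has infinite order, so $\F$ has characteristic $0$. The logarithm of the unipotent part is additive on $G_v\cap D\cap Z$. It extends to a linear map $\eta:D\otimes\F\to M_n(\F)$ whose values commute, and
\begin{equation}\label{eq:equivariant}
\eta(Ax)=\gamma\,\eta(x)\,\gamma^{-1}.
\end{equation}

Let $\mathbf A$ be the Zariski closure of $\langle A\rangle$, which is defined over $\Q$. Its identity component contains a positive power of $A$, so its Lie algebra does not preserve $S\otimes\F$. Hence there are a rational element $X$ of this Lie algebra and $a\in S$ with $b=Xa\in D- V_e$. Since $\mathbf A$ acts trivially on $D/(A-I)D$, we have $b\in(A-I)D$. After scaling $a$, we may assume $a\in\Lambda\cap G_e$ and $b\in(A-I)\Lambda$. In particular $b$ is unipotent, and equals $\exp\eta(b)$.

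The Zariski closure of $\langle(A,\gamma)\rangle$ projects onto $\mathbf A$, and all of its elements satisfy \eqref{eq:equivariant}. Lifting $X$ to its Lie algebra and differentiating, we get
\[\eta(b)=[Y,\eta(a)]\]
for some matrix $Y$. Let $C$ be the algebra of matrices commuting with $\eta(a)$, and let $\mathcal N=\{z\in C:\tr(zC)=0\}$. This is a two-sided ideal of $C$. Its elements are nilpotent, because all their positive powers have trace $0$. For $z\in C$ we have $\tr(\eta(b)z)=\tr(Y[\eta(a),z])=0$. So $\eta(b)\in\mathcal N$ and $b\in I+\mathcal N$.

Since $V_e\neq V_v$, the edge $e$ is ordinary. Also $G_{\bar e}\neq G_{+e}$, for otherwise $e$ would be a loop with $\dim V_e=\dim V_v$. Choose $b'\in G_{+e}- G_{\bar e}$ and let $r=t_e^{-1}b't_e$. Then $r$ commutes with $a$, so $r\in C$. Thus $\langle b,rbr^{-1}\rangle$ lies in the unipotent group $I+\mathcal N$, and is nilpotent by Kolchin's theorem. However, no nontrivial power of $b$ lies in $G_e$, so alternating products of nontrivial powers of $b$ and $rbr^{-1}$ have no pinch. Hence this subgroup is free of rank $2$, a contradiction.
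\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.\eqref{m1}--\eqref{m3}]
Statement~\eqref{m1} is Proposition~\ref{prop:RF}. If $G$ is linear, then it is residually finite by Mal'cev's theorem, and has finitely many slopes by Proposition~\ref{prop:nonlinear}. Abelian subgroups of $\GL_n(\Z)$ are f.g.\ \cite[Ch.~2]{Segal}. So if $G$ is $\Z$-linear, then each $B_v$ is f.g.\ and there is no ascending loop.

Conversely, suppose $G$ is residually finite and has finitely many slopes. If there is no ascending loop, let $R=\Z$ and let $(L_v)$ be the regulating system given by Proposition~\ref{prop:RF} and Lemma~\ref{lem:normalize}. Otherwise let $R=\Q$ and $L_v=V_v$. In both cases the assumptions of Section~\ref{subsec:affine} hold.

Proposition~\ref{prop:affine} gives a representation $\rho_e$ for the slope $V_e$ at $-e$, for each ordinary edge $e$. It also gives a representation $\rho_0$ for $S=0$ at one fixed vertex $v_0$. Let $J$ be a finite index normal subgroup of $G$ that lies in all of their domains, and in the subgroup $N$ of Lemma~\ref{lem:N}. Then
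\[J\cap\ker\rho_e\cap H_{-e}=J\cap B_{-e}\cap V_e=J\cap G_e.\]

Let $T$ be the Bass--Serre tree of the splitting over $\Gamma_0$. Each incident pair of a vertex and an edge of $T$ is a $G$-translate of a pair with stabilizers $H_{-e}$ and $G_e$. As $J$ is normal, the $G$-conjugates of the representations $\rho_e|_J$ verify the hypothesis of Proposition~\ref{prop:reflection}. We obtain a representation $\pi$ of $J$ with $\ker\pi\leqslant H_{v_0}$. Since $\ker\rho_0\cap H_{v_0}$ is trivial, $\pi\oplus\rho_0$ is faithful on $J$. The induced representation of $G$ is faithful. It is over $\Z$ when there is no ascending loop, and over $\Q(u)$ otherwise.
\end{proof}

Theorem~\ref{thm:Zlinear} follows, since a tubular group has finitely many slopes and no ascending loop. We can also allow torsion in the vertex groups.

\begin{cor}
Let $G$ split as a finite graph of f.g.\ virtually abelian groups. Then $G$ is $\Z$-linear if and only if it is linear and its abelian subgroups are finitely generated.
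\end{cor}
\begin{proof}
Necessity holds as above. Suppose $G$ is linear, and hence residually finite. Let $A_v$ be a finite index normal free abelian subgroup of $G_v$, with centralizer $C_v$ in $G_v$. By Schur's theorem $C_v$ has finite commutator subgroup, so it has finitely many torsion elements. There are also finitely many commutators $[g,a]$ with $g\in G_v$ and $a$ in a fixed basis of $A_v$. Choose a finite index normal subgroup $N\leqslant G$ that avoids the nontrivial elements of both kinds, for all $v$. Then $N\cap G_v$ is a torsion-free subgroup of $C_v$, so it is free abelian. Thus $N$ has a reduced splitting as in Theorem~\ref{thm:main}. If the abelian subgroups of $G$ are f.g., this splitting has no ascending loop, so $N$ and $G$ are $\Z$-linear.
\end{proof}

\section{Length and Recurrence of Expansion Sequences}\label{sec:expansion}

In this section $G$ is tubular with $m\geq1$ unoriented edges. Choose generators $g_e\in G_e$ with $\theta_e(g_e)=g_{\bar e}$. In our notation, the \emph{expansion sequence} of \cite{HWW} consists of the tubular groups $G=G^0,G^1,\dots$ defined by
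\[G_e^{i+1}=(G^i_{-e}\cap V_e)+\theta_{\bar e}(G^i_{+e}\cap V_{\bar e}),\qquad G_v^{i+1}=G_v^i+\sum_{-e=v}G_e^{i+1}.\]
Write $G_e^i=\Z g_e/k_e^i$, where $k_e^i=k_{\bar e}^i$ is a positive integer dividing $k_e^{i+1}$.

The sequence \emph{terminates} at $G^i$ if $G^{i+1}=G^i$. This means that $G^i$ is primitive, and then $(G^i_v)$ is a regulating system. By induction, every regulating system contains every $(G_v^i)$. Thus, as shown in \cite{HWW}, the sequence terminates exactly when $G$ is residually finite, and then its last term is the smallest regulating system.

A non-terminating sequence is \emph{recurrent} if two of its terms are isomorphic as graphs of groups. A \emph{subtubular group} is the group carried by a connected subgraph of $\Gamma$.

\subsection{A Bound on the Length}
Let $U_v$ be the list consisting of the standard basis of $G_v=\Z^2$ and the vectors $g_e$ with $-e=v$. Let $\Delta$ be the least common multiple of the nonzero determinants $\det(a,b)$, where $a,b\in U_v$ and $v$ ranges over all vertices. The gap argument below is the one used to bound solutions of max-atom systems \cite{BNR}.

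\begin{lem}\label{lem:gap}
If $G$ is residually finite, then every $k_e^i$ divides $\Delta^m$.
\end{lem}
\begin{proof}
Let $K_v=G_v+\sum_{-e=v}\Z g_e/k_e$ be the last term of the sequence. Fix a prime $p$, and let $x_e=\ord_p k_e$ and $\delta=\ord_p\Delta$. Suppose some $x_e>m\delta$. When $0$ and the $x_e$ are listed in increasing order, two consecutive values differ by more than $\delta$. Call an edge \emph{high} if its value lies above this gap, and \emph{low} otherwise.

Let $k_e'=k_e/p$ for high edges and $k'_e=k_e$ for low edges. Let $x'_e=\ord_pk'_e$ and $K'_v=G_v+\sum_{-e=v}\Z g_e/k'_e$. We will show that each $g_e/k'_e$ is primitive in $K'_{-e}$. Then $(K'_v)$ is a regulating system that does not contain $(K_v)$, which is a contradiction.

Nothing has changed after localizing at primes other than $p$. So suppose $g_e/k'_e\in pK'_v$, where $v=-e$. Each member $a$ of the list $U_v$ inherits values $x_a,x'_a$ from its edge, and we regard the standard basis vectors as low, with values $0$. The vectors $p^{-x'_a}a$ generate $K'_v\otimes\Z_{(p)}$, so two of them, say $p^{-x'_a}a$ and $p^{-x'_b}b$, form a basis. Writing $g_e=\alpha a+\beta b$, our supposition says that
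\[\ord_p\alpha>x'_e-x'_a\qquad\text{and}\qquad\ord_p\beta>x'_e-x'_b.\]

We claim that $\ord_p\alpha>x_e-x_a$. This is immediate unless $e$ is high and $a$ is low. In that case $\ord_p\alpha>x'_e-x'_a\geq\delta$. Since $\alpha=\det(g_e,b)/\det(a,b)$, this forces $\alpha=0$, and the claim again holds. Likewise $\ord_p\beta>x_e-x_b$. Hence $g_e/k_e\in pK_v\otimes\Z_{(p)}$, contradicting the primitivity of $g_e/k_e$ in $K_v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Compute the expansion sequence. Answer ``yes'' if it terminates, and ``no'' as soon as some $k_e^i$ fails to divide $\Delta^m$. This is correct by Lemma~\ref{lem:gap}. Each nontrivial expansion at least doubles the product of the $m$ numbers $k_e^i$, so there are at most $m^2\log_2\Delta+1$ steps. The quantity $\log_2\Delta$ is polynomial in the size of the input. Each step amounts to finding Hermite normal forms and gcds for vectors of polynomial size. No integer needs to be factored.
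\end{proof}

\subsection{Recurrence}
\begin{proof}[Proof of Theorem~\ref{thm:recurrent}]
Pass to a minimal subtubular group that is not residually finite, and call it $G$. It has at least one edge, and its expansion sequence does not terminate. We show that this sequence is recurrent.

For each edge $f$, the components obtained by deleting $f$ carry residually finite groups. So there are f.g.\ groups $K_v^f$, with $G_v\leqslant K_v^f\leqslant V_v$, that are compatible along all edges other than $f,\bar f$. Choose an integer $C\geq1$ such that $CK_v^f\leqslant G_v$ and $C(K^f_{-e}\cap V_e)\leqslant G_e$ for all $v,e,f$.

Fix $f$ and $j$, and let $k=k_f^j$. We claim that $kG_v^i\leqslant K_v^f$ for all $v$ and all $i\leq j$. This is clear for $i=0$. Suppose it holds for some $i<j$. For $e\in\{f,\bar f\}$ we have $kG_e^{i+1}\leqslant kG_e^j=G_e$. For any other $e$, compatibility gives $kG_e^{i+1}\leqslant K^f_{-e}$. The claim follows by induction. Consequently, for all $v,e,f,j$,
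\[k_f^jG_v^j\leqslant C^{-1}G_v\qquad\text{and}\qquad k_e^j\mid Ck_f^j .\]

Now fix $f$, and let $W_v$ be the span of the lines $V_e$ with $-e=v$. Using the divisibility in both directions, we have
\[CG_e\leqslant k_f^jG_e^j\leqslant C^{-1}G_e,\qquad C\sum_{-e=v}G_e\leqslant k_f^j(G_v^j\cap W_v)\leqslant C^{-1}G_v\cap W_v.\]
In each chain the first group has finite index in the last. So there are $i<j$ for which all of the middle groups coincide. Multiplication by $k_f^i/k_f^j$ then carries $G_e^i$ onto $G_e^j$, and $G_v^i\cap W_v$ onto $G_v^j\cap W_v$, and it commutes with every $\theta_e$. These intersections are direct summands of $G_v^i$ and $G_v^j$, so the maps extend to isomorphisms $G_v^i\to G_v^j$. Hence $G^i$ and $G^j$ are isomorphic as graphs of groups.
\end{proof}

\section{Decidability in Arbitrary Rank}\label{sec:decide}

We return to the setting of Section~\ref{sec:systems}. We use the theorem of Ax--Kochen and Ershov that there is an algorithm which, given a prime $p$ and a first order sentence in the language of valued fields, decides whether the sentence holds in $\Q_p$. See \cite{AK,Cohen}.

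\begin{lem}\label{lem:decideRF}
It is decidable whether $G$ has a regulating system.
\end{lem}
\begin{proof}
A \emph{$p$-adic regulating system} is a compatible family of $\Z_p$-submodules $K_{v,p}\leqslant V_v\otimes\Q_p$ containing the $G_v$, whose intersections with the ordinary edge spaces $V_e\otimes\Q_p$ are f.g.\ over $\Z_p$. Let $\Pi$ be the finite set of primes dividing some index $[G_{-e}\cap V_e:G_e]$. For $p\notin\Pi$, the modules $G_v\otimes\Z_p$ form such a system.

If $(K_v)$ is a regulating system, then $(K_v\otimes\Z_p)$ is a $p$-adic one by flatness. Conversely, suppose $p$-adic systems are given for $p\in\Pi$, and let $K_{v,p}=G_v\otimes\Z_p$ for $p\notin\Pi$. Let $K_v$ consist of the vectors of $V_v$ that lie in every $K_{v,p}$. This family is compatible and contains the $G_v$. For ordinary $e$, the group $K_{-e}\cap V_e$ has bounded denominators, so it is finitely generated. It therefore suffices to decide, for each $p\in\Pi$, whether a $p$-adic regulating system exists.

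By duality, the $\Z_p$-submodules of $\Q_p^n$ containing $\Z_p^n$ are exactly the sets $\{x:Mx\in\Z_p^n\}$, where $M$ is a possibly singular $n\times n$ matrix over $\Z_p$. Such a module meets a subspace in a f.g.\ module exactly when $M$ is injective on that subspace. So the existence of a $p$-adic regulating system is expressed by a first order sentence, which quantifies over one matrix for each vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.\eqref{m4}]
Residual finiteness is decidable by Proposition~\ref{prop:RF} and Lemma~\ref{lem:decideRF}, and ascending loops can be read off from the splitting. It remains to decide whether there are finitely many slopes. Run two procedures in parallel. The first starts with the spaces $V_v$ and applies the operations $S\mapsto\theta_e(S\cap V_e)$ until nothing new appears. The second searches through all slopes, edges, closed paths, primes and rational bases for a drift. By Lemma~\ref{lem:drift}, exactly one of them halts.
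\end{proof}

\end{document}
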